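\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
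\newtheorem{cla}[prop]{Claim}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}

\title[The dHYM equation of arbitrary phase]{A Nakai--Moishezon type criterion for the deformed Hermitian--Yang--Mills equation of arbitrary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every value of the phase, we determine when the deformed Hermitian--Yang--Mills equation on a compact K\"ahler manifold is solvable with respect to all K\"ahler forms in a given class. For supercritical and critical phases, the inequalities of Collins--Jacob--Yau have to be supplemented only on subvarieties of algebraic dimension zero. This sharpens the criteria of Chu--Lee--Takahashi and Fu--Li--Zhang--Zhang. For subcritical phases, solvability for all K\"ahler forms forces the two cohomology classes to be proportional. In every other case a solution can be destroyed by changing the K\"ahler form in a small ball, while a subsolution survives. Thus subcritical solvability is not a cohomological property, and it does not follow from the existence of a subsolution.
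\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\ge2$, $\alpha\in H^{1,1}(X,\R)$, and $\beta$ is a K\"ahler class. Fix a K\"ahler form $\chi\in\beta$. The {\it deformed Hermitian--Yang--Mills} (dHYM) equation asks for a form $\omega\in\alpha$ such that $(\omega+\ii\chi)^n/\chi^n$ has constant argument. In terms of the eigenvalues $\lambda_i$ of $\chi^{-1}\omega$, it reads
\begin{equation}\label{dHYM}
Q_\chi(\omega):=\sum_{i=1}^n\arccot(\lambda_i)=\theta_0,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$ and $\theta_0\in(0,n\pi)$ is a constant, the {\it phase}. The equation is mirror to the special Lagrangian equation \cite{LYZ00,MMMS00}, and its analytic study began with \cite{JY17}. The phase is {\it supercritical} if $\theta_0<\pi$, {\it critical} if $\theta_0=\pi$, and {\it subcritical} if $\pi<\theta_0<(n-1)\pi$. The substitution $\omega\mapsto-\omega$ turns $\theta_0$ into $n\pi-\theta_0$, so these cases cover all phases.

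By a {\it subvariety} we mean an irreducible analytic subset of positive dimension, possibly $X$ itself. Set
\[
F_k(\alpha):=-\Im\big(e^{-\ii\theta_0}(\alpha+\ii\beta)^k\big).
\]
When $\theta_0\le\pi$, the following conditions are necessary for solvability.
\begin{enumerate}
\item[(S1)] $F_n(\alpha)\cdot X=0$, and $(\alpha+\ii\beta)^n\cdot X<0$ in case $\theta_0=\pi$.
\item[(S2)] $F_m(\alpha)\cdot Y>0$ for every subvariety $Y$ of dimension $m<n$.
\end{enumerate}

\begin{conj}[Collins--Jacob--Yau \cite{CJY20}]\label{CJY}
If $\theta_0\in(0,\pi)$ and {\rm(S1)}, {\rm(S2)} hold, then \eqref{dHYM} has a solution for every K\"ahler form $\chi\in\beta$.
\end{conj}

The conjecture holds for projective manifolds \cite{CLT24}. Zhang \cite{Zha23} showed that it fails on complex tori of dimension $n\ge3$ without proper subvarieties, so a further condition is needed in general. Chen \cite{Che21} formulated one by means of {\it test families}. These are smooth, strictly increasing families $\omega_t$ $(t\ge0)$ of closed real $(1,1)$-forms with $\omega_0\in\alpha$ and $\omega_t>\cot(\theta_0/n)\chi$ for large $t$. Write $\alpha_t=[\omega_t]$. We call an $m$-dimensional subvariety $Y$ {\it stable along} the family if $F_m(\alpha_t)\cdot Y\ge0$ for all $t\ge0$, with strict inequality when $Y\ne X$.

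Chen proved supercritical solvability under a uniform version of this condition. Chu--Lee--Takahashi removed the uniformity, using the method of Song \cite{Son20}. Fu--Li--Zhang--Zhang recently reached the critical phase, building on the existence theorem of Fu--Yau--Zhang \cite{FYZ25}. These results can be summarized as follows.

\begin{thm}[{\cite[Theorem 1.3, Corollary 1.4]{CLT24}, \cite[Theorem 1.3]{FLZZ26}}]\label{known}
Let $\theta_0\in(0,\pi]$ and assume {\rm(S1)}. The following are equivalent:
\begin{enumerate}
\item \eqref{dHYM} has a smooth solution for every (equivalently, for some) K\"ahler form $\chi\in\beta$.
\item There is a K\"ahler class $\gamma$ such that $F_k(\alpha)\cdot\gamma^{m-k}\cdot Y>0$ for every $m$-dimensional subvariety $Y$ and $1\le k\le\min\{m,n-1\}$.
\end{enumerate}
If $\theta_0<\pi$, they are also equivalent to:
\begin{enumerate}
\item[(3)] All subvarieties are stable along some (equivalently, every) test family.
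\end{enumerate}
\end{thm}

Much less is known for subcritical phases, where the level sets of the operator are not convex. The existence problem in this range was raised in \cite{CJY20,Li22}, and is singled out in \cite{FYZ25} as the remaining case. There are existence results under Calabi symmetry \cite{Jac22,JS22}. The inequalities (S2) are no longer necessary (\cite[Remark 1.10]{Che21}, \cite{COS26}), but this leaves open whether some other numerical condition decides solvability.

In this paper we weaken the numerical hypothesis in Theorem \ref{known} and remove the restriction on the phase. Recall that a subvariety has {\it algebraic dimension zero} if all its meromorphic functions are constant. For $\theta_0\in(0,\pi]$, we call $(X,\alpha,\beta)$ {\it numerically stable with phase $\theta_0$} if (S1), (S2) and the following condition hold.
\begin{enumerate}
\item[(S3)] There is a K\"ahler class $\gamma$ such that $F_k(\alpha)\cdot\gamma^{m-k}\cdot Y>0$ for every $m$-dimensional subvariety $Y$ {\it of algebraic dimension zero} and $1\le k<m$.
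\end{enumerate}
Our main result is the following.

\begin{thm}\label{main}
For any $\theta_0\in(0,n\pi)$, the following are equivalent:
\begin{enumerate}
\item \eqref{dHYM} has a smooth solution $\omega\in\alpha$ for every K\"ahler form $\chi\in\beta$.
\item One of the following holds:
\begin{enumerate}
\item $\alpha=\cot(\theta_0/n)\beta$;
\item $\theta_0\le\pi$ and $(X,\alpha,\beta)$ is numerically stable with phase $\theta_0$;
\item $\theta_0\ge(n-1)\pi$ and $(X,-\alpha,\beta)$ is numerically stable with phase $n\pi-\theta_0$.
\end{enumerate}
\end{enumerate}
When $\theta_0<\pi$, one may replace {\rm(S3)} by the condition that the subvarieties of algebraic dimension zero are stable along some test family.
\end{thm}

The greater part of the proof concerns subcritical phases, for which we show more.

\begin{thm}\label{subcritical}
Let $\pi<\theta_0<(n-1)\pi$ and $\alpha\notin\R\beta$. Suppose that \eqref{dHYM} has a smooth solution for some K\"ahler form $\chi\in\beta$. Then for any $\epsilon_0\in(0,\pi)$ there are a K\"ahler form $\chi'=\chi+\dd\phi$ and a smooth form $\omega'\in\alpha$ with the following properties.
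\begin{enumerate}
\item $\phi$ is supported in a ball of radius $\epsilon_0$, and $\|\phi\|_{C^1}<\epsilon_0$.
\item On all of $X$ we have $|Q_{\chi'}(\omega')-\theta_0|<\epsilon_0$, and the eigenvalues $\lambda_i'$ of $(\chi')^{-1}\omega'$ satisfy
\begin{equation}\label{cone}
\theta_0-\pi<\sum_{i\ne j}\arccot(\lambda_i')<\theta_0,\qquad j=1,\ldots,n.
\end{equation}
\item No smooth form in $\alpha$ has constant phase with respect to $\chi'$, and the equation $Q_{\chi'}(\omega'+\dd v)=\theta_0$ has no continuous viscosity solution. The same holds for all K\"ahler forms in $\beta$ that are sufficiently $C^0$-close to $\chi'$.
\end{enumerate}
\end{thm}

The upper bound in \eqref{cone} is the subsolution condition of \cite{CJY20}. The lower bound is the same condition for $-\omega'$ and the phase $n\pi-\theta_0$. We record two consequences.

\begin{cor}\label{corA}
For every $n\ge3$ and every subcritical $\theta_0$, there are classes $\alpha,\beta$ on $(\PP^1)^n$ such that \eqref{dHYM} is solvable for one K\"ahler form in $\beta$, while for another it has a smooth subsolution but no solution.
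\end{cor}

So at a subcritical phase no condition on $(X,\alpha,\beta)$ alone can decide solvability for a given $\chi$. Moreover, the existence theorems of \cite{CJY20,FYZ25} extend to no subcritical phase. We do not characterize the subcritical classes that are solvable for at least one $\chi$.

\begin{cor}\label{corB}
Conjecture \ref{CJY} holds if no subvariety of $X$ has algebraic dimension zero. In particular, it holds if $X$ has a holomorphic map to a projective space all of whose fibers are projective.
\end{cor}

Let us describe the methods. For $\theta_0\le\pi$, a meromorphic function on $Y$ gives a nef class $h$ with $h^2=0$ on its graph. Intersection numbers are affine in the direction of $h$, and this produces a path along which stability is automatic. We then apply Chen's theorem on resolutions, perturbing the classes as in \cite{CLT24,DP04}.

For Theorem \ref{subcritical}, we construct $\chi'$ together with a continuous potential whose phase is strictly smaller than $\theta_0$ in a weak sense. The potential has convex corners along real hypersurfaces, and these absorb the discrepancy in the integral of $(\omega+\ii\chi)^n$. The closest earlier results are the local singular solutions of the subcritical special Lagrangian equation in Euclidean space \cite{NV10,WY13}, and especially the Lipschitz solution of Mooney--Savin \cite{MS24}, whose gradient graph is not minimal. We do not use these solutions. Our model rests on an explicit ordinary differential equation, which is a degenerate form of the one in \cite{Jac22,JS22}. We transplant the model into $X$ by one-dimensional oscillations, as in convex integration \cite{Gro86}, and by Richberg's device of taking maxima \cite{Ric68}.

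Section \ref{prelim} contains preliminaries and the proofs of the corollaries. Section \ref{algdim} treats $\theta_0\le\pi$. We build the periodic model in Section \ref{model}, transplant it in Section \ref{gluing}, and finish the proofs in Section \ref{completion}. The preprints \cite{FLZZ26,FYZ25} are needed only for $\theta_0=\pi$ and $\theta_0=(n-1)\pi$. The proof of Theorem \ref{subcritical} does not use Theorem \ref{known}.

\section{Preliminaries}\label{prelim}
Write a complex $n\times n$ matrix as $M=\Re M+\ii\Im M$ with $\Re M$ and $\Im M$ Hermitian, and set $\cS:=\{M\mid\Im M>0\}$. If $\lambda_j$ are the eigenvalues of $(\Im M)^{-1}\Re M$, we call $\theta_j(M):=\arccot\lambda_j$ $(1\le j\le n)$ the {\it angles} of $M\in\cS$, and put $Q(M):=\sum_{j}\theta_j(M)$. Then
\begin{equation}\label{det}
\det M=\frac{\det(\Im M)}{\prod_j\sin\theta_j(M)}\,e^{\ii Q(M)}.
\end{equation}
Two elements of $\cS$ are congruent under $M\mapsto T^*MT$ exactly when they have the same angles. We call $M$ {\it scalar} if all its angles are equal. In local coordinates, $\omega+\ii\chi$ is a map $M$ into $\cS$ with $Q(M)=Q_\chi(\omega)$. For a complex valued function $f$ we write $\cH f=(\partial^2f/\partial z_j\partial\bar z_k)$. Adding $\cH f$ to $M$ adds $\dd\Re f$ to $\omega$ and $\dd\Im f$ to $\chi$.

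Given $\theta_0$ and $\epsilon_0\in(0,\pi)$, set $\Sigma:=\{M\in\cS\mid Q(M)=\theta_0\}$ and
\[
\cO:=\{M\in\cS\mid |Q(M)-\theta_0|<\epsilon_0,\ \ \theta_0-\pi<Q(M)-\theta_j(M)<\theta_0\text{ for }1\le j\le n\}.
\]
This is an open neighborhood of $\Sigma$, invariant under congruence. The letter $\Pi$ always denotes a semipositive Hermitian matrix, and $|\cdot|$ is the operator norm.

\begin{lem}\label{basic}
We have the following:
\begin{enumerate}
\item $Q(M+\Pi)<Q(M)$ if $\Pi\neq0$.
\item $Q$ is uniformly continuous on any set on which $\Im M$ stays in a compact set of positive matrices.
\item If $\cK\subset\cO$ is compact, then $Q(M+\Pi)<\theta_0$ for all $M\in\cK$ and all $\Pi$ of sufficiently large norm.
\end{enumerate}
\end{lem}
\begin{proof}
We use the min-max principle. Adding $\Pi\ne0$ lowers no eigenvalue and raises their sum, which gives (1). As $|\Pi|\to\infty$, the smallest angle tends to $0$ uniformly on $\cK$ and the others do not increase, which gives (3). A small change of $\Re M$ moves the eigenvalues by small amounts, and a small change of $\Im M$ multiplies them by factors close to $1$. Since $(1+|\lambda|)/(1+\lambda^2)$ is bounded, (2) follows.
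\end{proof}

A function $w$ {\it touches $u$ from below at $z$} if $w\le u$ near $z$ and $w(z)=u(z)$.

\begin{dfn}
Let $M\colon U\to\cS$ be continuous, where $U\subset\C^n$ is open. A continuous function $u\colon U\to\R$ is a {\rm barrier} for $M$ if for each compact subset of $U$ there is $e>0$ with the following property: at every point $z$ of the subset, some smooth function $w$ touches $u$ from below and satisfies $Q(M+\cH w)(z)\le\theta_0-e$. Barriers for $\omega+\ii\chi$ on $X$ are defined in the same way.
\end{dfn}

\begin{lem}\label{maxprinciple}
If $\omega+\ii\chi$ has a barrier on $X$, then $Q_\chi(\omega+\dd v)=\theta_0$ has no continuous viscosity solution, and in particular no smooth solution. This remains true after a $C^0$-small change of $\chi$.
\end{lem}
\begin{proof}
If $v$ is a viscosity solution, then $Q_\chi(\omega+\dd w)(z)\ge\theta_0$ whenever $w$ touches $v$ from below at $z$. Let $u$ be the barrier and let $z$ be a maximum point of $u-v$. Up to an additive constant, a function touching $u$ from below at $z$ also touches $v$ from below. This is a contradiction. By Lemma \ref{basic} (2), $u$ remains a barrier after a small change of $\chi$.
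\end{proof}

For forms or classes $a,b$, put $F_k^\theta(a,b):=-\Im(e^{-\ii\theta}(a+\ii b)^k)$, so that $F_k(\alpha)=F_k^{\theta_0}(\alpha,\beta)$. For real $\xi$ we have
\begin{equation}\label{binom}
F_k^\theta(a+\xi,b)=\sum_{j=0}^k\binom kjF_j^\theta(a,b)\,\xi^{k-j},\qquad F_0^\theta=\sin\theta,\qquad F_1^\pi(a,b)=b.
\end{equation}
In a $\chi$-unitary frame diagonalizing $\omega$, the form $F_k^\theta(\omega,\chi)$ is diagonal. Its coefficients are positive multiples of $\sin(\theta-\sum_{j\in J}\theta_j)$ with $|J|=k$. This gives the following fact (cf.\ \cite[Lemma 8.2]{CJY20}).

\begin{lem}\label{positive}
Let $\theta\in(0,\pi]$ and $k\ge1$. If every sum of $k$ angles of $\omega+\ii\chi$ is less than $\theta$, then $F_k^\theta(\omega,\chi)$ is strongly positive, and is a positive volume form on every complex $k$-plane.
\end{lem}

We shall use the following form of Chen's theorem, in which the top intersection number is allowed to be positive. It is used in the same way in \cite[Section 3]{CLT24}.

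\begin{prop}[{\cite[Proposition 5.2]{Che21}}]\label{chen}
Let $(Z,\chi)$ be a compact K\"ahler manifold of dimension $d$, let $\theta\in(0,\pi)$, and let $\omega_t$ be a test family on $Z$ for the phase $\theta$. Suppose that there is $c>0$ such that
\[
\int_WF_k^\theta(\omega_t,\chi)\ge c\,(d-k)\int_W\chi^k
\]
for all $t\ge0$ and all subvarieties $W\subset Z$, where $k=\dim W$. Then there is $\omega\in[\omega_0]$ such that every sum of $d-1$ angles of $\omega+\ii\chi$ is less than $\theta$.
\end{prop}

We end this section by deducing the corollaries from the two theorems.

\begin{proof}[Proof of Corollary \ref{corA}]
Choose $\theta_1,\ldots,\theta_n\in(0,\pi)$, not all equal, with sum $\theta_0$. Let $\chi_j$ be the Fubini--Study form of the $j$-th factor. Then $\chi=\sum\chi_j$ and $\omega=\sum\cot(\theta_j)\chi_j$ satisfy \eqref{dHYM}, and their classes are not proportional. Apply Theorem \ref{subcritical}.
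\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Under the first hypothesis (S3) is vacuous, so Theorem \ref{main} applies. Under the second, a subvariety either lies in a fiber or has a nonconstant map to a projective space. In both cases it carries a nonconstant meromorphic function.
\end{proof}

\section{Subvarieties of positive algebraic dimension}\label{algdim}
In this section $\theta_0\in(0,\pi]$, and we omit pullbacks of classes from the notation. We prove the following.

\begin{thm}\label{supercritical}
Assume {\rm(S1)} and {\rm(S2)}. Assume also that either {\rm(S3)} holds, or $\theta_0<\pi$ and the subvarieties of algebraic dimension zero are stable along some test family. Then \eqref{dHYM} has a smooth solution for every K\"ahler form $\chi\in\beta$.
\end{thm}

Let $Y\subset X$ be a subvariety of dimension $m\ge2$ with a nonconstant meromorphic function. After blowing up $X$ successively along smooth centers, the strict transform $\hat Y$ is smooth and the function defines a holomorphic map $\hat Y\to\PP^1$. Let $V$ be the image of $\hat Y$ in $X\times\PP^1$. Let $\pr\colon X\times\PP^1\to X$ be the projection and let $h$ be the class of $X\times\{\mathrm{pt}\}$. The class $\pr_*(h\cdot V)$ is represented by a nonzero effective $(m-1)$-cycle in $Y$.

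\begin{prop}\label{automatic}
Suppose that $F_m(\alpha)\cdot Y\ge0$ and that all subvarieties $W\subsetneq Y$ are stable along a test family. Then
\[
F_j(\alpha)\cdot\xi_1\cdots\xi_{m-j}\cdot\hat Y\ge0
\]
for $0\le j\le m$ and all nef classes $\xi_i$ on $\hat Y$.
\end{prop}
\begin{proof}
Since $h^2=0$, for a $k$-dimensional subvariety $W\subset V$ we have
\begin{equation}\label{affine}
F_k(\alpha_t+sh)\cdot W=F_k(\alpha_t)\cdot\pr_*W+ks\,F_{k-1}(\alpha_t)\cdot\pr_*(h\cdot W).
\end{equation}
Let $s>0$ and suppose that $\pr(W)$ is not a point. If $W\ne V$, both terms are nonnegative. The first is positive unless $W=\pr(W)\times\PP^1$, and in that case the second is positive. If $W=V$, the second term is positive for all $t$, and the first is nonnegative at $t=0$.

Fix $T$ such that $\alpha_T-\cot(\theta_0/n)\beta$ is K\"ahler, and fix $s_0>0$. Choose $S>s_0$ so large that \eqref{affine} is positive for $W=V$, $s=S$ and $t\in[0,T]$. Let $(t,s)$ run along the segments from $(0,s_0)$ to $(0,S)$ and then to $(T,S)$. With a suitable parametrization we obtain a smooth path $a_\tau=\alpha_{t(\tau)}+s(\tau)h$, $\tau\in[0,1]$. Its derivative is nef, the class $a_1-\cot(\theta_0/n)\beta$ is nef, and
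\begin{equation}\label{path}
F_k(a_\tau)\cdot W>0\quad\text{for all $\tau$ and all $W\subset V$ with }\dim\pr(W)>0.
\end{equation}
The proposition follows from the next claim on taking $Z=\hat Y$ and $\tau=0$, and letting $s_0\to0$.
\end{proof}

\begin{cla}
Let $Z$ be a connected compact K\"ahler manifold of dimension $d\le m$, and let $g\colon Z\to V$ be holomorphic. Then $F_j(a_\tau)\cdot\xi_1\cdots\xi_{d-j}\cdot Z\ge0$ for all $\tau\in[0,1]$, $0\le j\le d$ and nef classes $\xi_i$ on $Z$.
\end{cla}
\begin{proof}
We use induction on $d$. If $\pr\circ g$ is constant, and in particular if $d=0$, then $F_j(a_\tau)=\sin(\theta_0)(sh)^j$ on $Z$ and the claim is clear. Otherwise, fix a K\"ahler class $\xi$ on $Z$ and put $\hat a_\tau:=a_\tau+\ve(1+\tau)\xi$.

Let $l=\dim g(Z)$. The number $F_j(a_\tau)\cdot\xi^{d-j}\cdot Z$ vanishes for $j>l$. For $j=l$, it is $F_l(a_\tau)\cdot g(Z)$ times the $\xi$-volume of a general fiber of $g$. By \eqref{binom} and \eqref{path}, for all small $\ve>0$ we have
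\begin{equation}\label{top}
F_d(\hat a_\tau)\cdot Z>0,\qquad\tau\in[0,1].
\end{equation}
Fix such an $\ve$. Let $W\subsetneq Z$ be a subvariety of dimension $k$. The induction hypothesis, applied to a resolution of $W$, gives $F_j(a_\tau)\cdot\xi^{k-j}\cdot W\ge0$ for all $j$. If $\theta_0<\pi$, we put $\theta=\theta_0$ and obtain from \eqref{binom}
\begin{equation}\label{uniform}
F_k^\theta(\hat a_\tau,\beta)\cdot W\ge\ve^k\sin(\theta)\,\xi^k\cdot W.
\end{equation}
If $\theta_0=\pi$, we have instead
\begin{align*}
\Im(\hat a_\tau+\ii\beta)^k\cdot W&\ge\ve^{k-1}\beta\cdot\xi^{k-1}\cdot W,\\
\Re(\hat a_\tau+\ii\beta)^k\cdot W&\ge\ve^k\xi^k\cdot W-C\beta\cdot\xi^{k-1}\cdot W,
\end{align*}
with $C$ independent of $W$ and $\tau$. The first inequality comes from the term $j=1$ in \eqref{binom}. For the second, note that $h$ has a semipositive representative and $\pm\omega_t\le C\chi$ for $t\le T$. So every monomial containing $\omega_t$ or $\chi$ is bounded on $W$ by a multiple of $\chi\wedge\xi^{k-1}$. It follows that \eqref{uniform} holds for all $\theta<\pi$ close to $\pi$, independently of $W$ and $\tau$. For such $\theta$, \eqref{top} also holds with $F_d^\theta$ in place of $F_d$.

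Now choose a K\"ahler form $\hat\chi\in\hat\beta:=\beta+\ve'\xi$. Replacing $\beta$ by $\hat\beta$ changes the left side of \eqref{uniform} by at most $C\ve'\xi^k\cdot W$. Hence, for small $\ve'>0$, the inequalities in Proposition \ref{chen} hold for $(\hat a_\tau,\hat\beta)$, $\tau\in[0,1]$. Also, $\hat a_1$ contains a form $\hat\omega_1>\cot(\theta/n)\hat\chi$, provided $\ve'$ and $\theta_0-\theta$ are small.

The classes $d\hat a_\tau/d\tau$ are K\"ahler. Represent them by a smooth family of K\"ahler forms, extend this family to $\tau\in[0,\infty)$, and integrate it starting from $\hat\omega_1$. This gives a test family $\hat\omega_\tau$. For $\tau\ge1$ all its angles are less than $\theta/n$, so the inequalities of Proposition \ref{chen} hold pointwise there.

Apply Proposition \ref{chen} to the part of the family starting at $\tau$. By Lemma \ref{positive} and \eqref{top}, we get $F_j^\theta(\hat a_\tau,\hat\beta)\cdot\xi_1\cdots\xi_{d-j}\cdot Z\ge0$ for all $j\le d$. Finally let $\ve'\to0$, $\theta\to\theta_0$ and $\ve\to0$, in this order.
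\end{proof}

\begin{proof}[Proof of Theorem \ref{supercritical}]
Assume (S3). We verify condition (2) of Theorem \ref{known} by induction on $m=\dim Y$. By (S2) and (S3), we may assume that $1\le k<m$ and that $Y$ has a nonconstant meromorphic function. By \eqref{binom} and the induction hypothesis, all $W\subsetneq Y$ are stable along $\alpha+t\gamma$. So Proposition \ref{automatic} applies.

By the construction of $\hat Y$, we can write $\gamma=\xi+E$ on $\hat Y$, with $\xi$ K\"ahler and $E$ an effective real divisor. Choose $\ve>0$ such that $\xi-\ve h$ is K\"ahler. Then
\[
F_k(\alpha)\cdot\gamma^{m-k}\cdot Y=F_k(\alpha)\cdot\gamma^{m-k-1}\cdot\big((\xi-\ve h)+E+\ve h\big)\cdot\hat Y.
\]
The first term is nonnegative by Proposition \ref{automatic}. By the induction hypothesis, the second is nonnegative and the third is positive.

Under the alternative assumption, we verify condition (3) of Theorem \ref{known} by the same induction. Curves are stable by (S2). Suppose that $m\ge2$ and that $Y$ has a nonconstant meromorphic function. Since $\alpha_t-\alpha$ is nef, Proposition \ref{automatic} and \eqref{binom} give $F_m(\alpha_t)\cdot Y\ge F_m(\alpha)\cdot Y$. So $Y$ is stable by (S1) or (S2).
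\end{proof}

\section{The periodic model}\label{model}
In this section and the next, $\pi<\theta_0<(n-1)\pi$, so that $n\ge3$. A function on $\C^n$ is {\it periodic} if it is invariant under a lattice of full rank. Our aim is the following.

\begin{prop}\label{periodic}
There are a nonscalar $M_*\in\Sigma$ and a smooth periodic function $f\colon\C^n\to\C$ such that $M_*+t\cH f$ takes values in $\cO$ for all $t\in[0,1]$, and $M_*+\cH f$ has a barrier with the same periods as $f$.
\end{prop}

The matrix $M_*$ will have one angle close to $0$ and one close to $\pi$. In this regime $Q$ is approximated by an operator in three real variables, which we now define.

Let $S,T$ be real symmetric $3\times3$ matrices with upper left $2\times2$ blocks $S',T'$. We call the pair $(S,T)$ {\it regular} if $\det S'<0$ and $T'>0$. In that case let $\mu_-<0<\mu_+$ be the eigenvalues of $(S')^{-1}T'$, and set
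\[
\mu_0:=-\frac{\det S}{\det S'},\qquad\cE:=\mu_++\mu_-+\mu_0=\tr\big((S')^{-1}T'\big)-\frac{\det S}{\det S'}.
\]
Regard $S,T$ as quadratic forms on $\R^3$. Then these numbers can be computed in any basis $e_1,e_2,e_3$ with $dx_3(e_1)=dx_3(e_2)=0$ and $dx_3(e_3)=\pm1$.

\begin{lem}\label{cell}
There are constants $c\in(0,1)$ and $\ell,e>0$, smooth functions $u_1,\varphi_1$ on $\R^3$, and a continuous function $u$ on $\R^3$ with the following properties. Put
\[
u_0:=\tfrac12(\ell x_1^2-x_2^2),\qquad\varphi_0:=\tfrac12\big(\ell x_1^2+(1-c)x_2^2\big),
\]
and $u_t:=(1-t)u_0+tu_1$, $\varphi_t:=(1-t)\varphi_0+t\varphi_1$.
\begin{enumerate}
\item The functions $u_1-u_0$, $u-u_0$ and $\varphi_1-\varphi_0$ are invariant under a common lattice in $\R^3$.
\item For $t\in[0,1]$, the pair $(D^2u_t,D^2\varphi_t)$ is everywhere regular and satisfies
\[
\mu_-+\mu_0<c<\mu_++\mu_0.
\]
\item At every point, $u$ is touched from below by a smooth function $w$ such that $(D^2w,D^2\varphi_1)$ is regular at that point and satisfies $\cE\le c-e$. These pairs lie in a compact set of regular pairs.
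\end{enumerate}
\end{lem}

Note that $\cE=c$ for the quadratic pair $(u_0,\varphi_0)$. So (3) says that a periodic perturbation with corners can lower $\cE$ everywhere.

\begin{proof}[Proof of Proposition \ref{periodic}, assuming Lemma \ref{cell}]
For small $\ve>0$, put
\[
M_*:=\diag\big(\ell(1+\ii\ve),\ -1+\ii\ve(1-c),\ \lambda+\ii,\ \ldots,\ \lambda+\ii\big),
\]
where $\lambda=\lambda(\ve)$ is determined by $Q(M_*)=\theta_0$. Such a $\lambda$ exists and stays bounded as $\ve\to0$, because $0<\theta_0-\pi<(n-2)\pi$. The matrix $M_*$ is not scalar, and
\begin{equation}\label{lambda}
\theta_0=\pi+(n-2)\arccot\lambda+\ve c+O(\ve^2).
\end{equation}
Let $s:=\sqrt{\ve(1+\lambda^2)}$ and $J:=\diag(1,1,s)$. For a regular pair, set
\[
M^\ve(S,T):=\big(J(S+\ii\ve T)J+\diag(0,0,\lambda+\ii)\big)\oplus(\lambda+\ii)I_{n-3}.
\]
We compute the angles of the $3\times3$ block, uniformly on compact sets of regular pairs. After the congruence by $\diag(\ve^{-1/2},\ve^{-1/2},1)$, its imaginary part is $\diag(T',1)+O(\ve)$, which is positive. Its real part is $\ve^{-1}\diag(S',0)+O(1)$. So the extreme eigenvalues are $(\ve\mu_\pm)^{-1}+O(1)$, and the extreme angles are
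\begin{equation}\label{extreme}
\ve\mu_++O(\ve^2)\quad\text{and}\quad\pi+\ve\mu_-+O(\ve^2).
\end{equation}
By the Schur complement formula, the original block has determinant
\[
\det S'\cdot\big(1+\ii\ve(\mu_++\mu_-)+O(\ve^2)\big)\big(\lambda+\ii-s^2\mu_0+O(\ve^2)\big).
\]
By \eqref{det}, its third angle is $\arccot\lambda+\ve\mu_0+O(\ve^2)$. With \eqref{lambda} this gives
\begin{equation}\label{expansion}
Q(M^\ve(S,T))=\theta_0+\ve(\cE-c)+O(\ve^2).
\end{equation}

Regard functions on $\R^3$ as functions on $\C^n$ through $x=(2\Re z_1,2\Re z_2,2s\Re z_3)$, and put $f:=u_1-u_0+\ii\ve(\varphi_1-\varphi_0)$. Then $M_*+t\cH f=M^\ve(D^2u_t,D^2\varphi_t)$. For small $\ve$ this lies in $\cO$, by \eqref{extreme}, \eqref{expansion} and Lemma \ref{cell} (2). For $w$ as in Lemma \ref{cell} (3), we have $M_*+\cH f+\cH(w-u_1)=M^\ve(D^2w,D^2\varphi_1)$. By \eqref{expansion}, $u-u_1$ is the required barrier when $\ve$ is small.
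\end{proof}

The rest of this section proves Lemma \ref{cell}. The derivatives of $u$ and $\varphi_1$ in the variable $x_1$ will change rapidly across a thin layer around a curved surface. Inside the layer they trace a curve in a plane with coordinates $(y,p)$, and $\cE<c$ becomes a differential inequality for this curve. We study that inequality first.

Let $A_*\in(4/5,1)$ be a constant to be chosen, and put
\[
c:=\frac{1-A_*}2,\qquad q_0:=1-c>\max\Big\{A_*,\frac9{10}\Big\}.
\]
For a parameter $\bp=(A,B,C,q)\in\R^4$ with $|A|<\min\{1,q\}$, define
\[
G_\bp(y,p):=c+\frac{q-Ap}{1+Ay}-C-By,\qquad y\in[-1,1],\ p\in\R.
\]
A {\it profile} for $\bp$ is a smooth function $P\colon[-1,1]\to\R$ such that $P(\pm1)=\pm1$, $P'(\pm1)>0$, and
\[
P'(y)<G_\bp(y,P(y))\quad\text{whenever }P'(y)\ge0.
\]
No inequality is imposed where $P'<0$, since those parts of the curve will be skipped by a corner of $u$. A profile for $\bp$ is also a profile for all nearby parameters.

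\begin{lem}\label{parameters}
If $A_*$ is close to $1$, there are smooth functions $a_2(x_2)$, $a_3(x_3)$, $b(x_2,x_3)$ and $q(x_2)$, of period $1$ in each variable, with the following properties. The function $q$ has mean value $q_0$. At every point, the parameter
\[
\bp=(A,B,C,q):=(a_2'',\,a_3'',\,\partial_3^2b,\,q)
\]
satisfies $|A|<\min\{1,q\}$, has a profile, and satisfies
\begin{equation}\label{chord}
t(C+By)-\frac{(1-t)q_0+t(q-Ay)}{1+tAy}<c<1+t(C+By)
\end{equation}
for all $t\in[0,1]$ and $y\in[-1,1]$.
\end{lem}
\begin{proof}
{\it Step 1: explicit curves.} Put $\Delta(\bp):=q-q_0-C-AB/3$ and
\[
P_\bp(y):=y+\frac{1-y^2}{1+Ay}\Big(A-\frac{A(c-C)}2+\frac B2+\frac{ABy}3\Big).
\]
For any function $P$ we have
\begin{equation}\label{divergence}
(1+Ay)\big(G_\bp(y,P)-P'\big)=q+(1+Ay)(c-C-By)-\big((1+Ay)P\big)'.
\end{equation}
Since $((1+Ay)P_\bp)'=1+AB/3+(A(c-C)-B)y-ABy^2$, it follows that
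\begin{equation}\label{exact}
(1+Ay)\big(G_\bp(y,P_\bp)-P_\bp'\big)=\Delta(\bp).
\end{equation}
Let $\cU$ be the open set of parameters that satisfy $|A|<\min\{1,q\}$, \eqref{chord} and $P_\bp'(\pm1)>0$. By \eqref{exact}, if $\bp\in\cU$ and $\Delta(\bp)>0$, then $P_\bp$ is a profile for $\bp$.

{\it Step 2: a family with $\Delta=0$.} Put $\bp(A,B):=(A,B,-AB/3,q_0)$. We claim that $\bp(A,B)\in\cU$ for $0\le A\le A_*$ and $-1/4\le B\le0$. Here $C+By=B(y-A/3)$ has absolute value at most $1/3$, which gives the right inequality in \eqref{chord}. The fraction in \eqref{chord} is positive. If $y\ge1/3$, then $C+By\le0$, so the left inequality holds. If $y\le1/3$, the fraction is at least $\frac34(q_0-\frac13)>\frac13$, and the left inequality holds again. Taking $t=1$ and $y=\pm1$ in it gives $G_\bp(\pm1,\pm1)>0$. Hence $P_\bp'(\pm1)>0$ by \eqref{exact}, and the claim follows.

{\it Step 3: a profile with $\Delta=0$.} Let $\bp_*:=\bp(A_*,-1/4)$. As $A_*\to1$,
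\[
P_{\bp_*}(y)\longrightarrow1-\frac{1-y^2}{12}
\]
smoothly on compact subsets of $(-1,1]$. We fix $A_*$ so close to $1$ that $P_{\bp_*}'<0$ on $[-\frac34,-\frac14]$. Choose a smooth function $h$ on $[-1,1]$ with $h(\pm1)=0$ and $h'<0$ outside $(-\frac34,-\frac14)$. Put $P:=P_{\bp_*}+\sigma h/(1+A_*y)$ with $\sigma>0$ small. Then $P'(\pm1)>0$, and $P'<0$ on $[-\frac34,-\frac14]$. Outside this interval, \eqref{divergence} and \eqref{exact} give
\[
(1+A_*y)\big(G_{\bp_*}(y,P)-P'\big)=-\sigma h'>0.
\]
So $P$ is a profile for all parameters near $\bp_*$, including some with $\Delta<0$.

{\it Step 4: the periodic functions.} Choose $\nu>0$ such that $\bp(A,B)\in\cU$ on $[-\nu,A_*]\times[-\frac14,\nu]$. Choose $a_2,a_3$ on $\R/\mathbb Z$ such that $A=a_2''$ and $B=a_3''$ take values in these intervals, with $A=A_*$ on a short interval $I_2$ and $B=-1/4$ on a short interval $I_3$. For $j=2,3$, let $k_j(x_j)$ be a smooth function of mean value $1$ supported in $I_j$. For small $\eta>0$ put
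\[
q:=q_0+\eta(1-k_2),\qquad C:=-\frac{AB}3-\eta k_2(1-k_3).
\]
Then $q$ has mean value $q_0$. For each $x_2$, the function $C$ has mean value zero in $x_3$, so $C=\partial_3^2b$ for a smooth periodic $b$. The resulting parameter lies in $\cU$ and has $\Delta=\eta(1-k_2k_3)$. Outside $I_2\times I_3$ it has a profile by Step 1. On $I_2\times I_3$ it equals $\bp_*+O(\eta)$, so it has a profile by Step 3.
\end{proof}

Fix a smooth convex function $g_0$ on $\R$ with $g_0(s)=|s|$ for $|s|\ge1$. The next lemma converts a profile into a function with corners.

\begin{lem}\label{corner}
Let $P$ be a profile. There is a Lipschitz function $g$ on $\R$, with $g(s)-|s|$ constant on each of $\{s\ge1\}$ and $\{s\le-1\}$, which has the following property. For each $s_0\in\R$ there is $y_0\in[-1,1]$ with
\[
P(y_0)=g_0'(s_0),\qquad P'(y_0)\ge0,
\]
such that, whenever $K>0$ and $KP'(y_0)<1$, some smooth function $\tilde g$ touches $g$ from below at $s_0$ and satisfies $\tilde g'(s_0)=y_0$ and $\tilde g''(s_0)=Kg_0''(s_0)$.
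\end{lem}
\begin{proof}
Put $Y(p):=\min\{y\mid P(y)=p\}$ for $p\in[-1,1)$, and $Y(1):=1$. This function is increasing, $P(Y(p))=p$, and $P'(Y(p))\ge0$. Define $g(s):=\int_0^sY(g_0'(r))\,dr$. Given $s_0$, let $p_0=g_0'(s_0)$ and $y_0=Y(p_0)$.

Let $p\in[-1,1]$ be close to $p_0$, and put $y_1:=y_0+K(p-p_0)$. Suppose that $p>p_0$. Then $P\le p_0$ on $[-1,y_0]$, and $P<p$ on $[y_0,y_1]$ because $KP'(y_0)<1$. Hence $Y(p)\ge y_1$. If $p<p_0$, then $P(y_1)\ge p$ for the same reason, and hence $Y(p)\le y_1$. Since $g_0'$ is nondecreasing, the function
\[
\tilde g(s):=g(s_0)+\int_{s_0}^s\big(y_0+K(g_0'(r)-p_0)\big)\,dr
\]
touches $g$ from below at $s_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cell}]
Take the data of Lemma \ref{parameters}. By compactness, there are a finite open covering $\{V_j\}_{j\ge1}$ of $(\R/\mathbb Z)^2$, profiles $P_j$ and a constant $e>0$ such that on $V_j$
\begin{equation}\label{margin}
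P_j'(y)+3e\le G_\bp(y,P_j(y))\quad\text{whenever }P_j'(y)\ge0.
\end{equation}
Let $g_j$ be the function associated with $P_j$ by Lemma \ref{corner}. Choose smooth functions $\zeta_j$ on $(\R/\mathbb Z)^2$ with $\max_j\zeta_j\equiv0$ and $\zeta_j=-1$ outside $V_j$.

{\it Step 1: definitions.} We shall choose $L$ large, then $\delta<1/(2L)$ small, and then $\kappa<\delta^6$ small. From now on $b$, $\zeta_j$ and $\bp=(A,B,C,q)$ are evaluated at $(x_2,x_3/\delta)$. Put
\[
a:=a_2(x_2)+\delta^2a_3(x_3/\delta),\qquad\rho:=x_1-a,\qquad\ell:=L^{-1}+\delta^2.
\]
The functions $a$ and $\nabla a$ are bounded independently of $\delta$, and
\[
D^2\rho=-A\,dx_2^2-B\,dx_3^2,\qquad D^2(\delta^2b)=C\,dx_3^2+O(\delta).
\]
Let $\Phi(x_2)$ satisfy $\Phi''=q$, with $\Phi-q_0x_2^2/2$ periodic. For $|x_1|\le L$ define
\begin{align*}
\varphi_1&:=\Phi+\tfrac12\delta^2x_1^2+\kappa g_0(\rho/\kappa),\\
u_1&:=-\tfrac12x_2^2-\delta^2b+\tfrac12\delta^2x_1^2+\kappa g_0(\rho/\kappa),\\
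u&:=-\tfrac12x_2^2-\delta^2b+\tfrac12(\delta+\delta^2)x_1^2+\max_{j\ge1}\big\{(1-L\delta)\kappa g_j(\rho/\kappa)+\sqrt\kappa\,\zeta_j\big\}.
\end{align*}
Assume $L>\sup|a|+2$. Near $x_1=\pm L$, each of $\varphi_1-\varphi_0$, $u_1-u_0$ and $u-u_0$ is the sum of a function of $(x_2,x_3)$ and a constant multiple of
\[
\pm x_1-\frac{x_1^2}{2L}=\frac L2-\frac{(x_1\mp L)^2}{2L}.
\]
We extend these three differences to $\R^3$ by repeated even reflection in the planes $x_1=\pm L$. The formulas above then remain valid slightly beyond $|x_1|=L$, and (1) holds with periods $4L$, $1$, $\delta$. The reflections change $u_0$ and $\varphi_0$ by affine functions and preserve $\mu_\pm,\mu_0$. So it suffices to check (2) and (3) for $|x_1|\le L$.

For $s_1\ge0$ and $0<s_2\le1$, we shall use the basis
\begin{equation}\label{basis}
e_1=(s_1+s_2)^{-1/2}\partial_1,\qquad e_2=\partial_2+(\partial_2a)\partial_1,\qquad e_3=\partial_3+(\partial_3a)\partial_1.
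\end{equation}
In this basis $s_1d\rho^2+s_2dx_1^2$ has matrix $\diag(1,0,0)+O(\sqrt{s_2})$, uniformly in $s_1$. Quadratic forms in $dx_2,dx_3$ keep their matrices. Below, $p:=g_0'(\rho/\kappa)\in[-1,1]$, and $g_0''$ is evaluated at $\rho/\kappa$.

{\it Step 2: proof of} (2). With $s_1=tg_0''/\kappa$ and $s_2=(1-t)/L+\delta^2$, we have
\begin{align*}
D^2u_t&=s_1d\rho^2+s_2dx_1^2-(1+tAp)\,dx_2^2-t(C+Bp)\,dx_3^2+O(\delta),\\
D^2\varphi_t&=s_1d\rho^2+s_2dx_1^2+\big((1-t)q_0+t(q-Ap)\big)dx_2^2-tBp\,dx_3^2,
\end{align*}
where the error involves only $dx_2,dx_3$. Use the basis \eqref{basis}. For large $L$ the pair is regular, and up to errors $O(L^{-1/2})$ which are uniform in $t,\delta,\kappa$,
\[
\mu_+=1,\qquad\mu_-=-\frac{(1-t)q_0+t(q-Ap)}{1+tAp},\qquad\mu_0=t(C+Bp).
\]
By compactness, \eqref{chord} holds with a uniform margin. So (2) holds for large $L$, which we now fix.

{\it Step 3: proof of} (3). The differences $g_j-g_k$ are bounded. Hence for small $\kappa$, an index $j$ that attains the maximum at a given point satisfies $(x_2,x_3/\delta)\in V_j$. Apply Lemma \ref{corner} to $g_j$ at $s_0=\rho/\kappa$, with $1/K=P_j'(y_0)+e$. Note that $P_j(y_0)=p$, and that $K$ and $1/K$ are uniformly bounded. In the formula for $u$, keep only the $j$-th term of the maximum and replace $g_j$ by $\tilde g$. This gives a smooth function $w$ touching $u$ from below. At the given point,
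\[
D^2w=s_1d\rho^2+s_2dx_1^2-(1+Ay_0)\,dx_2^2-(C+By_0)\,dx_3^2+O(\delta),
\]
where now $s_1=(1-L\delta)Kg_0''/\kappa$ and $s_2=\delta+\delta^2$. The error involves only $dx_2,dx_3$, and we have used $\sqrt\kappa/\delta^2<\delta$. In the basis \eqref{basis}, the pair $(S,T)=(D^2w,D^2\varphi_1)$ satisfies
\[
S=\diag(1,\,-1-Ay_0,\,-C-By_0)+O(\sqrt\delta),\qquad T'=\diag(\mu,\,q-Ap)+O(\delta),
\]
where
\[
0<\mu=\frac{g_0''/\kappa+\delta^2}{s_1+s_2}\le\max\Big\{\frac1{(1-L\delta)K},\,\delta\Big\}\le\frac1K+O(\delta).
\]
So $\det S'<0$ for small $\delta$, and $T'>0$ by Step 2. By \eqref{margin},
\begin{align*}
\cE&\le\frac1K-\frac{q-Ap}{1+Ay_0}+C+By_0+O(\sqrt\delta)\\
&=c+P_j'(y_0)+e-G_\bp(y_0,P_j(y_0))+O(\sqrt\delta)\le c-e
\end{align*}
for small $\delta$. Once $\delta$ and $\kappa$ are fixed, the matrices $D^2w$ are bounded and the determinants of their upper left blocks are bounded away from zero. This gives the compactness in (3).
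\end{proof}

\section{Gluing construction}\label{gluing}
We now show that the model can be used near any nonscalar element of $\Sigma$. The following definition describes the situation of a smooth function that fails to be a barrier only where the data are close to a given matrix.

\begin{dfn}\label{flexible}
Let $N\subset\cS$ be open. An {\rm $N$-configuration} on an open set $U\subset\C^n$ is a pair of smooth maps $M\colon U\to\cO$ and $v\colon U\to\R$ such that the set
\[
D:=\{z\in U\mid Q(M+\cH v)(z)\ge\theta_0\}
\]
is compact, and both $M$ and $M+\cH v$ map $D$ into $N$.

A matrix $M_0\in\Sigma$ is {\rm flexible} if it has a neighborhood $N$ with the following property. For every $N$-configuration $(M,v)$ on any $U$, there are functions $\Psi\in C_c^\infty(U,\C)$ of arbitrarily small $C^1$-norm such that $M+\cH\Psi$ takes values in $\cO$ and has a barrier which equals $v$ outside a compact subset of $U$.
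\end{dfn}

Linear changes of coordinates show that flexibility depends only on the angles of $M_0$. We will prove the following.

\begin{thm}\label{allflexible}
Every nonscalar $M_0\in\Sigma$ is flexible.
\end{thm}

The first step is to insert a rapidly oscillating function near $D$. We cut it off on a thin shell, where a large normal second derivative keeps the phase below $\theta_0$.

\begin{lem}\label{insertion}
Let $M_0\in\Sigma$, and let $f\colon\C^n\to\C$ be smooth and periodic. Let $r>0$, and suppose that the closed $2r$-neighborhood $\cK$ of $\{M_0+t\cH f(z)\mid z\in\C^n,\ t\in[0,1]\}$ lies in $\cO$. Let $N$ be the open ball of radius $r$ about $M_0$, and let $(M,v)$ be an $N$-configuration on $U$.

Then there are an open set $V\Subset U$, a compact set $D'\subset V$, and a smooth function $v'$ equal to $v$ outside a compact set, with the following property. For every small $\ve>0$ there is $\Psi\in C_c^\infty(U,\C)$ with $\|\Psi\|_{C^1}=O(\ve)$ such that $M':=M+\cH\Psi$ satisfies:
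\begin{enumerate}
\item $M'\in\cO$ on $U$, and $Q(M'+\cH v')<\theta_0$ on $U\setminus D'$.
\item At each $z\in V$ there are matrices $E_1,E_2$ of norm at most $2r$ and $\Pi\ge0$ with
\[
M'=M_0+(\cH f)(z/\ve)+E_1,\qquad M'+\cH v'=M_0+(\cH f)(z/\ve)+E_2+\Pi.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The set $U'$ on which $M$ and $M+\cH v$ lie in $N$ is an open neighborhood of $D$. Subtracting a regular value from a bump function, we find $\varrho\in C^\infty(U)$ and $\sigma_0>0$ such that $\{\varrho\ge-\sigma_0\}$ is a compact subset of $U'$, $\varrho>\sigma_0$ on $D$, and $d\varrho\ne0$ on the shell $R:=\{|\varrho|\le\sigma_0\}$. Let $\Pi_\varrho$ be the matrix of $\ii\partial\varrho\wedge\bar\partial\varrho$. By Lemma \ref{basic} (3), there is $K>0$ such that
\begin{equation}\label{shell}
Q(M''+K\Pi_\varrho(z))<\theta_0\qquad\text{for all }M''\in\cK,\ z\in R.
\end{equation}

For small $\sigma>0$, take an even function that vanishes at $0$ and whose second derivative lies in $[0,K]$, equals $K$ on $[-\sigma,\sigma]$ and vanishes outside $[-2\sigma,2\sigma]$. Multiplying it by a fixed cutoff function gives $h\in C_c^\infty(-\sigma_0,\sigma_0)$ with
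\[
h''=K\ \text{ on }[-\sigma,\sigma],\qquad h''\ge-C\sigma,\qquad|h'|\le C\sigma.
\]
Put $v':=v+h(\varrho)$ and $\Pi:=\max\{h''(\varrho),0\}\Pi_\varrho$. Then $\cH v'=\cH v+\Pi+O(\sigma)$. Fix $\sigma$ so small that the error has norm at most $r/2$ and $Q(M+\cH v')<\theta_0$ on $R$. The latter is possible because $R$ is compact and disjoint from $D$.

Let $t\colon\R\to[0,1]$ be smooth, with $t=0$ on $(-\infty,-\sigma]$ and $t=1$ on $[0,\infty)$. Put
\[
\Psi(z):=\ve^2t(\varrho(z))f(z/\ve),\qquad V:=\{\varrho>0\},\qquad D':=\{\varrho\ge\sigma\}.
\]
Then $\cH\Psi=t(\varrho)(\cH f)(z/\ve)+O(\ve)$. On $\{\varrho\le-\sigma\}$ we have $M'=M$, and (1) holds by the choice of $\sigma$. On $\{\varrho\ge-\sigma\}$, for small $\ve$, both $M'$ and $M'+\cH v'-\Pi$ are within $2r$ of $M_0+t(\varrho)(\cH f)(z/\ve)$. This proves (2), and shows that both lie in $\cK\subset\cO$. Finally, on $\{|\varrho|\le\sigma\}$ we have $\Pi=K\Pi_\varrho$, so $Q(M'+\cH v')<\theta_0$ by \eqref{shell}.
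\end{proof}

\begin{lem}\label{start}
The matrix $M_*$ of Proposition \ref{periodic} is flexible.
\end{lem}
\begin{proof}
Let $f$ be as in Proposition \ref{periodic}, and let $u_*$ be the periodic barrier. By periodicity and Lemma \ref{basic} (2), there are $r,e>0$ such that at every point $u_*$ is touched from below by a smooth $w$ with
\begin{equation}\label{robust}
Q(M_*+\cH f+\cH w+E)\le\theta_0-e\qquad\text{for all }|E|\le3r.
\end{equation}
Decrease $r$ so that Lemma \ref{insertion} applies, and apply it to a given $N$-configuration. Choose $k\in C^\infty(U)$ with $k=1$ on $D'$ and $k=-1$ outside a compact subset of $V$. Put
\[
\psi(z):=\ve^2u_*(z/\ve)+\ve k(z),\qquad u:=v'+\max\{0,\psi\}.
\]
For small $\ve$, we have $\psi>0$ on $D'$, and $\{\psi\ge0\}$ is a compact subset of $V$. At a point of $\{\psi\ge0\}$, the function $u$ is touched from below by $v'+\ve^2w(\cdot/\ve)+\ve k$. Its phase with respect to $M'$ is at most $\theta_0-e$, by Lemma \ref{insertion} (2), \eqref{robust} and monotonicity. On the closed set $\{\psi\le0\}\subset U\setminus D'$, the function $v'$ touches $u$ from below, and $Q(M'+\cH v')<\theta_0$. Hence $u$ is a barrier for $M'$. It equals $v$ outside a compact set.
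\end{proof}

Next we show that flexibility propagates along segments of rank one in $\Sigma$.

\begin{lem}\label{rankone}
Let $\zeta\in\C$ and $0\ne\xi\in\C^n$. Suppose that $M_t:=M_0+t\zeta\xi\xi^*$ lies in $\Sigma$ for all $t\in[-\tau,1]$, where $\tau>0$. If $M_1$ is flexible, then so is $M_0$.
\end{lem}
\begin{proof}
Let $N_1$ be a neighborhood of $M_1$ as in Definition \ref{flexible}, containing the ball of radius $2d$ about $M_1$. By Lemma \ref{basic} (1) and compactness, there is $r_1\in(0,d)$ such that
\begin{equation}\label{small}
Q(M_1+E+\Pi)<\theta_0\qquad\text{if }|E|\le r_1\text{ and }|\Pi|\ge d.
\end{equation}
Choose a smooth function $w\colon\R/\mathbb Z\to[-\tau,1]$ of mean value zero which equals $1$ on an interval $I$. Choose a smooth real function $k$ of mean value $1$ supported in $I$. For $\eta>0$, let $g$ be a periodic function with $g''=\zeta w+\eta(1-k)$, and put $f(z):=g(2\Re\sum_j\xi_jz_j)$. Then
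\[
M_0+t\cH f=M_{tw}+t\eta(1-k)\xi\xi^*.
\]
Fix $\eta$ so small that this lies in $\cO$ for $t\in[0,1]$, and that $M_0+\cH f$ is within $r_1/2$ of $M_1$ over $I$. The remaining values of $M_0+\cH f$ lie in the compact set $\{M_t+\eta\xi\xi^*\mid-\tau\le t\le1\}$, on which $Q<\theta_0$. Choose $r\le r_1/4$ so small that $Q<\theta_0$ on the closed $2r$-neighborhood of this set, and that Lemma \ref{insertion} applies.

Apply that lemma to an $N$-configuration $(M,v)$. The set where $Q(M'+\cH v')\ge\theta_0$ is a closed subset of $D'$. At any of its points, Lemma \ref{insertion} (2) and the choice of $r$ force $M_0+(\cH f)(z/\ve)$ to be within $r_1/2$ of $M_1$. Then $|\Pi|<d$ by \eqref{small}, so $M'$ and $M'+\cH v'$ lie in $N_1$ there. Thus $(M',v')$ is an $N_1$-configuration. Applying the flexibility of $M_1$ to it and adding the two perturbations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allflexible}]
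Let $\sigma\in(0,\pi)$ and $\zeta=e^{\ii\sigma}$. For $t>1$, consider
\[
L_t:=\begin{pmatrix}\zeta&1\\1&\bar\zeta+t\zeta\end{pmatrix},\qquad\Im L_t=\sin\sigma\cdot\diag(1,t-1),\qquad\det L_t=t\zeta^2.
\]
By \eqref{det}, the angles of $L_t$ are $\sigma\pm d$, where $\sin(\sigma+d)\sin(\sigma-d)=(1-1/t)\sin^2\sigma$. Equivalently, $\sin^2d=t^{-1}\sin^2\sigma$. As $t$ ranges over $(1,\infty)$, we obtain every pair of distinct numbers in $(0,\pi)$ with sum $2\sigma$. Apply Lemma \ref{rankone} to the direct sum of $L_t$ and a fixed diagonal matrix. It shows that flexibility is preserved by the following reversible {\it move}: replace two distinct angles by two distinct angles with the same sum.

Let $\Theta$ be the set of nonconstant vectors $(\theta_1,\ldots,\theta_n)\in(0,\pi)^n$ with sum $\theta_0$. It is an open convex set of dimension $n-1\ge2$ with one point removed, so it is connected. At a point of $\Theta$, join the indices $i,j$ whenever $\theta_i\ne\theta_j$. The resulting graph is connected, so the corresponding vectors $e_i-e_j$ span the tangent space of $\Theta$. Small successive displacements in these directions are moves. Hence the equivalence classes generated by moves are open, and there is only one class. It contains the angles of $M_*$, which is flexible by Lemma \ref{start}.
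\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{completion}

\begin{proof}[Proof of Theorem \ref{subcritical}]
Let $\omega\in\alpha$ solve \eqref{dHYM}. If $\omega=\lambda\chi$ for a function $\lambda$, then $d\lambda\wedge\chi=0$, so $\lambda$ is constant and $\alpha\in\R\beta$. Hence there is a point $z_0$ at which the matrix $M$ of $\omega+\ii\chi$ is not scalar. By Theorem \ref{allflexible}, $M(z_0)$ has a neighborhood $N$ as in Definition \ref{flexible}. Choose coordinate balls $B\Subset U$ about $z_0$, contained in a ball of radius $\epsilon_0$, with $M(\overline U)\subset N$.

For a smooth function $v$ on $X$ we have
\[
Q_\chi(\omega+t\dd v)=\theta_0-t\mathcal Lv+O(t^2),
\]
where $\mathcal Lv=\sum_j(1+\lambda_j^2)^{-1}v_{j\bar j}$ in a $\chi$-unitary frame diagonalizing $\omega$. The operator $\mathcal L$ is elliptic and has no term of order zero. Solve the Dirichlet problem $\mathcal Lv=1$ on $X\setminus B$ with $v=0$ on $\partial B$, and extend $v$ smoothly to $X$. For small $t>0$, we have $Q_\chi(\omega+t\dd v)<\theta_0$ on $X\setminus B$, and $(M,tv)$ is an $N$-configuration on $U$.

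Let $\Psi$ be given by Definition \ref{flexible}, with $\|\Psi\|_{C^1}<\epsilon_0$, and put
\[
\chi':=\chi+\dd\Im\Psi,\qquad\omega':=\omega+\dd\Re\Psi.
\]
The matrix of $\omega'+\ii\chi'$ lies in $\cO$ everywhere. So $\chi'$ is K\"ahler, and (1) and (2) hold. The barrier on $U$, extended by $tv$, is a barrier for $\omega'+\ii\chi'$ on $X$. By Lemma \ref{maxprinciple}, there is no viscosity solution with phase $\theta_0$.

Suppose that a smooth form $\omega'+\dd w$ has constant phase $\theta$ with respect to $\chi'$. Evaluating at a maximum point and a minimum point of $w$ gives $|\theta-\theta_0|<\epsilon_0<\pi$. By \eqref{det}, both $\theta$ and $\theta_0$ are arguments of the nonzero number $(\alpha+\ii\beta)^n\cdot X$. Hence $\theta=\theta_0$, which we have excluded. Both arguments persist under a $C^0$-small change of $\chi'$ in $\beta$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
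(2) $\Rightarrow$ (1). In case (a), the form $\omega=\cot(\theta_0/n)\chi$ is a solution. Case (b), including its version with test families, is Theorem \ref{supercritical}. Case (c) follows from (b), since $Q_\chi(-\omega)=n\pi-Q_\chi(\omega)$.

(1) $\Rightarrow$ (2). Suppose first that $\theta_0\le\pi$. Integrating \eqref{det} gives (S1), and Lemma \ref{positive} gives (S2) and (S3). If $\theta_0<\pi$, stability along test families follows from Theorem \ref{known}. The case $\theta_0\ge(n-1)\pi$ follows on replacing $\alpha$ by $-\alpha$.

Finally, let $\pi<\theta_0<(n-1)\pi$. By Theorem \ref{subcritical}, $\alpha=\lambda\beta$ for some $\lambda\in\R$. Write a solution as $\lambda\chi+\dd w$. Evaluating at a maximum point and a minimum point of $w$ gives $\theta_0=n\arccot\lambda$, so (a) holds.
\end{proof}

\begin{thebibliography}{MMMS00}

\bibitem[COS26]{COS26} B.~Charbonneau, G.~Oliveira and R.~Sena-Dias, {\it Deformed Hermitian-Yang-Mills equation on the manifold of full flags}, arXiv:2607.08622.

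\bibitem[Che21]{Che21} G.~Chen, {\it The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. {\bf 225} (2021), 529--602.

\bibitem[CLT24]{CLT24} J.~Chu, M.-C.~Lee and R.~Takahashi, {\it A Nakai--Moishezon type criterion for supercritical deformed Hermitian--Yang--Mills equation}, J. Differential Geom. {\bf 126} (2024); arXiv:2105.10725.

\bibitem[CJY20]{CJY20} T.~C.~Collins, A.~Jacob and S.-T.~Yau, {\it $(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. {\bf 8} (2020), 407--452.

\bibitem[DP04]{DP04} J.-P.~Demailly and M.~P\u{a}un, {\it Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004), 1247--1274.

\bibitem[FLZZ26]{FLZZ26} J.~Fu, X.~Li, D.~Zhang and Z.~Zhang, {\it Nakai-Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

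\bibitem[FYZ25]{FYZ25} J.~Fu, S.-T.~Yau and D.~Zhang, {\it The critical LYZ equation in K\"ahler geometry}, arXiv:2511.21492.

\bibitem[Gro86]{Gro86} M.~Gromov, {\it Partial differential relations}, Springer, 1986.

\bibitem[Jac22]{Jac22} A.~Jacob, {\it The deformed Hermitian-Yang-Mills equation and level sets of harmonic polynomials}, arXiv:2204.01875.

\bibitem[JS22]{JS22} A.~Jacob and N.~Sheu, {\it The deformed Hermitian--Yang--Mills equation on the blowup of $\PP^n$}, Asian J. Math. {\bf 26} (2022).

\bibitem[JY17]{JY17} A.~Jacob and S.-T.~Yau, {\it A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. {\bf 369} (2017), 869--898.

\bibitem[LYZ00]{LYZ00} N.~C.~Leung, S.-T.~Yau and E.~Zaslow, {\it From special Lagrangian to Hermitian--Yang--Mills via Fourier--Mukai transform}, Adv. Theor. Math. Phys. {\bf 4} (2000), 1319--1341.

\bibitem[Li22]{Li22} Y.~Li, {\it Thomas--Yau conjecture and holomorphic curves}, arXiv:2203.01467.

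\bibitem[MMMS00]{MMMS00} M.~Mari\~no, R.~Minasian, G.~Moore and A.~Strominger, {\it Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000), no.~1.

\bibitem[MS24]{MS24} C.~Mooney and O.~Savin, {\it Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. {\bf 173} (2024).

\bibitem[NV10]{NV10} N.~Nadirashvili and S.~Vl\u{a}du\c{t}, {\it Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 27} (2010), 1179--1188.

\bibitem[Ric68]{Ric68} R.~Richberg, {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175} (1968), 257--286.

\bibitem[Son20]{Son20} J.~Song, {\it Nakai-Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem[WY13]{WY13} D.~Wang and Y.~Yuan, {\it Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. {\bf 135} (2013), 1157--1177.

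\bibitem[Zha23]{Zha23} J.~Zhang, {\it A note on the supercritical deformed Hermitian-Yang-Mills equation}, arXiv:2302.06592.

\end{thebibliography}

\end{document}
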